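# Locality to All Orders in $T\overline T$-Deformed CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a quasi-local Hamiltonian for the $T\overline T$ deformation of any unitary CFT, to all orders in the coupling. This extends the third-order result of Monten, Myers and Roumpedakis. At finite regulator, the stress tensor is exactly conserved and the Hamiltonian is unitarily equivalent to the square-root formula. The same unitary makes every chiral charge quasi-local, including all KdV charges. We also prove two converses for $c>1$. If the energies depend only on the undeformed energy and momentum, locality forces the $T\overline T$ deformation and fixes its Hamiltonian up to a quasi-local unitary. If the eigenvalues of a quasi-local KdV tower are polynomials in the undeformed ones, then for generic $c$ the only possible coupling between left and right movers is $T\overline T$.

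## 1 Introduction and Summary

The $T\overline T$ deformation [1–3] is irrelevant, yet its finite-volume spectrum is known in closed form. For a CFT on a circle of radius $R$, the deformed energies are the eigenvalues of

$$
\tilde H=\frac1{2\lambda}\Big(\sqrt{R^2+4\lambda(L_0+\bar L_0)+4\lambda^2P^2}-R\Big),\qquad P=\frac{L_0-\bar L_0}{R}. \tag{1.1}
$$

We use cylinder modes and a Hermitian momentum $P$. The operator (1.1) is not the integral of a density.

Monten, Myers and Roumpedakis [4] called (1.1) the fake Hamiltonian, and asked whether a unitary transformation makes it local at each order in $\lambda$. Using a smearing regulator, they found such a transformation through order $\lambda^3$, with free parameters starting at order $\lambda^2$. They made the KdV charges local at first order, and examined more general fake Hamiltonians at second order. Here we treat these questions to all orders.

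We call a power series in $\lambda$ a *quasi-local charge* if each coefficient is the integral of an $R$-independent density. A density is a polynomial in the fields of the stress tensor sector, smeared with smooth kernels of compact support. An identity on the circle is understood order by order, for $R$ large compared with the supports occurring at that order.

Let $C^L(R)$ and $C^R(R)$ denote purely left- and right-moving charges of the CFT on a circle of radius $R$. Define the operator-valued radii

$$
R_L=R+\lambda(\tilde H-P),\qquad R_R=R+\lambda(\tilde H+P). \tag{1.2}
$$

They commute with all chiral charges. To $C=C^L+C^R$ we can therefore assign, by Taylor expansion, the fake charge

$$
\tilde C=C^L(R_L)+C^R(R_R). \tag{1.3}
$$

For $H_0=(L_0+\bar L_0)/R$ this gives (1.1), and for $P$ it gives $P$.

**Result 1 (existence).** In any unitary CFT there is a unitary series $U=1+O(\lambda)$, commuting with $P$, such that

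$$
\Phi_\lambda(C)=U\tilde CU^{-1} \tag{1.4}
$$

is quasi-local to all orders for every $C$. The Hamiltonian $H=\Phi_\lambda(H_0)$ is built from smeared $T$ and $\overline T$ alone. It comes from an exactly conserved stress tensor that obeys the $T\overline T$ flow equation.

The other two results concern universal deformations, as in [4]. By this we mean that $c>1$ and that the assumed identities hold in every product of left and right Verma modules with weights $h,\bar h>0$. Below, $U'=1+O(\lambda)$ is an arbitrary unitary series, with no locality assumed.

**Result 2 (uniqueness).** Suppose that $H'=U'\tilde H'U'^{-1}$ is Hermitian and quasi-local, and that each order of $\tilde H'=H_0+O(\lambda)$ is a function of $L_0$, $\bar L_0$ and $R$. Then

$$
H'=e^{iY}\,\Phi_\mu\big((1+a)H_0+bP\big)\,e^{-iY}+eR . \tag{1.5}
$$

Here $\mu,a,b,e$ are real series of order $\lambda$, and $Y=O(\lambda)$ is Hermitian and quasi-local. If $\tilde H'=\tilde H$, then $H'=e^{iY}He^{-iY}$.

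Every ambiguity in the Hamiltonian, including the choice of smearing function, is thus a quasi-local change of variables.

**Result 3 (rigidity).** Let $c>1$ lie outside a countable set $\Sigma$ of algebraic numbers, defined in section 4.3. Suppose that each left and right KdV charge is corrected, at each order in $\lambda$, by a real polynomial in the KdV charges with arbitrary $R$-dependent coefficients. Suppose that a single $U'$ turns all of these into quasi-local charges $Q_A$. Then

$$
Q_A=e^{iY}\,\Phi_\mu(C^L_A+C^R_A)\,e^{-iY}+e_AR . \tag{1.6}
$$

Here $\mu$ and $Y$ are as above and independent of $A$, and $C_A^L,C_A^R$ are series of chiral charges.

In particular, such a tower admits no higher Smirnov–Zamolodchikov coupling $I_k\bar I_l$. This includes the one at order $\lambda^3$ mentioned at the end of [4].

Several ingredients are known. Smirnov and Zamolodchikov [2] and Le Floch and Mezei [5] showed how conserved charges respond to an infinitesimal deformation. Reference [5] showed that their algebra is preserved, and derived the KdV eigenvalues contained in (1.3); see also [6]. Those arguments assume a local, Lorentz-invariant theory at each point of the flow. Our task is to construct that theory. The main step is to keep an exact boost symmetry in the presence of the regulator.

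The flow we use is a continuum version of the bilocal deformation of spin chains [7–9], and its generator on the circle appears in [10, 11]. Result 2 parallels the uniqueness theorem of [12], with locality in place of modular invariance, and it determines the operator as well as the spectrum. Result 3 builds on the observation in [5] that the current of the spin-3 charge under its own flow is not determined by the KdV charges. We need, and prove, a version for all spins.

All our statements are perturbative, and we do not remove the regulator from the operators. Result 3 assumes locality of the whole tower, and it does not classify the purely chiral deformations $C_A^L,C_A^R$.

In section 2 we prove Result 1 and compare with [4]. In section 3 we discuss the KdV charges and find all quasi-local conserved charges. In section 4 we prove Results 2 and 3. The appendices contain three supporting arguments.

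## 2 Locality, conservation and spectrum

On the circle $x\sim x+2\pi R$ we write

$$
T(x)=R^{-2}\sum_nL_ne^{inx/R},\qquad \overline T(x)=R^{-2}\sum_n\bar L_ne^{-inx/R},
$$

with $[L_m,L_n]=(m-n)L_{m+n}+\frac c{12}m^3\delta_{m+n}$. We first build the densities on the line, where $R$ cannot enter, and then place them on the circle.

### 2.1 Smeared Densities

Let $\mathcal A$ be the algebra of finite sums of constants and operators

$$
\int d^rx\,f(x_1,\dots,x_r)\,\mathcal O_1(x_1)\cdots\mathcal O_r(x_r),\qquad f\in C_c^\infty(\mathbb R^r). \tag{2.1}
$$

Each $\mathcal O_i$ is a normal-ordered polynomial in $T$ and its derivatives, or in $\overline T$ and its derivatives. Products in $\mathcal A$ are finite, because the kernels are smooth. Appendix A gives a normal form for $\mathcal A$ and its action on the circle.

We write $a(x)$ for the translate of $a\in\mathcal A$, and $\partial$ for the generator of translations. The kernel of $\partial$ consists of the constants, and no nonzero constant is a derivative. A charge is a density modulo derivatives. Its action on densities and its bracket are

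$$
Q=\int q\equiv\int\frac{dx}{2\pi}q(x),\qquad \delta_Qa=i\int\frac{dx}{2\pi}[q(x),a],\qquad \{Q,Q'\}=\int\delta_Qq'. \tag{2.2}
$$

The commutator vanishes at large $|x|$, so $\delta_Q$ is a derivation of $\mathcal A$. We have $\delta_P=-\partial$ and $[\delta_Q,\delta_{Q'}]=\delta_{\{Q,Q'\}}$.

The same formulas apply to densities with polynomial dependence on $x$, again modulo integration by parts. In this larger space $\int1=\int\partial_xx$ vanishes, and no other translation-invariant charge does. Identities involving explicit powers of $x$ therefore hold modulo constant densities.

Fix a real, even $w\in C_c^\infty(\mathbb R)$ with unit integral, and write $\mathcal O_w=\int dx\,w(x)\mathcal O(x)$. The undeformed densities are

$$
\mathcal H_0=T_w+\overline T_w,\qquad \mathcal P=T_w-\overline T_w .
$$

Since $w$ is even, $\int x\mathcal P=\int x(T-\overline T)$. Hence $D=-\delta_{\int x\mathcal P}$ is the exact dilatation, acting as $x\partial_x+\Delta$ on a field of dimension $\Delta$. Define $N\int q=\int(D-1)q$. This is a derivation of the bracket, and

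$$
\Big\{Q,\int x\mathcal P\Big\}=NQ,\qquad (NQ)(R)=-R\,\partial_RQ(R). \tag{2.3}
$$

The second identity holds because a field on the circle is $R^{-\Delta}\mathcal O(x/R)$, while $Q(R)$ is $R$ times the rotational average of $q$.

Let $\mathfrak c=\mathfrak c_L\oplus\mathfrak c_R$ be the Lie algebra of left- and right-moving charges whose densities have zero vacuum expectation value on the line. It suffices to prove Result 1 on $\mathfrak c$. Indeed, the fake charges of constant densities are $R_L$ and $R_R$, which are linear in $R$, $\tilde H$ and $P$.

Both $H_0$ and $P$ are central in $\mathfrak c$. The spin operator $S$, equal to $N$ on $\mathfrak c_L$ and to $-N$ on $\mathfrak c_R$, is a derivation that exchanges $H_0$ and $P$.

### 2.2 Current Conservation

We keep $\mathcal P$ undeformed. We look for a Hermitian density $\mathcal H=\mathcal H_0+O(\lambda)$ and a linear map $\Phi(C)=C+O(\lambda)$ on $\mathfrak c$, compatible with adjoints, such that

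$$
\{\Phi(C),\Phi(C')\}=\Phi(\{C,C'\}),\qquad \Phi(P)=P,\qquad \Phi(H_0)=\int\mathcal H, \tag{2.4}
$$

$$
\{\Phi(C),K\}=\Phi(SC),\qquad K=\int x\mathcal H. \tag{2.5}
$$

Equation (2.5) expresses boost covariance. Both conditions hold at $\lambda=0$.

Assume that they hold through order $\lambda^n$, and work to that order. We will define $\partial_\lambda\Phi$ and $\partial_\lambda\mathcal H$ and verify the $\lambda$-derivatives of (2.4) and (2.5). This establishes both conditions at order $\lambda^{n+1}$. We abbreviate $\delta_{\Phi(C)}$ to $\delta_C$, and $\delta_{\Phi(H_0)}$ to $\delta_H$.

#### 2.2.1 The currents

By (2.4), $\Phi(C)$ commutes with $\int\mathcal H$ and $\int\mathcal P$. There are therefore densities $\alpha(C)$ and $\beta(C)$ with

$$
\delta_C\mathcal H=-\partial\alpha(C),\qquad \delta_C\mathcal P=-\partial\beta(C). \tag{2.6}
$$

Multiply by $x$ and integrate. By (2.3) and (2.5), there is a unique choice of the additive constants for which

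$$
\int\alpha(C)=\Phi(SC),\qquad \int\beta(C)=N\Phi(C). \tag{2.7}
$$

In particular $\alpha(P)=\mathcal H$ and $\beta(P)=\mathcal P$.

We regard $\alpha$ and $\beta$ as one-forms on $\mathfrak c$, with the usual Lie algebra differential,

$$
da(C)=\delta_Ca,\qquad d\theta(C,C')=\delta_C\theta(C')-\delta_{C'}\theta(C)-\theta(\{C,C'\}).
$$

By (2.6), $\partial$ annihilates $d\alpha$ and $d\beta$, so these are constants. Their integrals vanish by (2.7), because $S$ and $N$ are derivations. Thus $d\alpha=d\beta=0$.

Let $a\circ b=\frac12(ab+ba)$, and form wedge products with $\circ$. The Leibniz rule then shows that

$$
\Omega=\alpha\wedge\beta,\qquad \Omega(C,C')=\alpha(C)\circ\beta(C')-\alpha(C')\circ\beta(C), \tag{2.8}
$$

is closed. Its component $\Omega(H_0,P)$ is the regulated $\det T$.

#### 2.2.2 The boost

Let $\kappa=-\delta_K$. Equation (2.5) gives $[\kappa,\delta_C]=\delta_{SC}$. Therefore the Lie derivative

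$$
(\mathcal L\theta)(C_1,\dots,C_p)=\kappa\,\theta(C_1,\dots,C_p)-\sum_i\theta(C_1,\dots,SC_i,\dots,C_p)
$$

commutes with $d$. It also obeys the Leibniz rule. Shifting the integration variable in $K$ gives, for any density $q$,

$$
\Big\{\int q,K\Big\}=\int\big(\kappa q-x\,\delta_Hq\big). \tag{2.9}
$$

Apply this to $q=\mathcal H$ and $q=\mathcal P$, and use (2.5) and (2.6). Up to constants, we find $\int(\mathcal L\alpha)(P)=P$ and $\int(\mathcal L\beta)(P)=\int\mathcal H$. Hence there are unique Hermitian densities $u,v$, with no constant term in their normal form, such that

$$
\partial u=\mathcal P+\alpha(H_0)-\kappa\mathcal H+\text{const},\qquad
\partial v=\mathcal H+\beta(H_0)-\kappa\mathcal P+\text{const}. \tag{2.10}
$$

Consider the closed one-forms

$$
\chi_1=\mathcal L\alpha-\beta-du,\qquad \chi_2=\mathcal L\beta-\alpha-dv. \tag{2.11}
$$

By (2.10), $\chi_i(P)$ is a constant. Closure then gives $\partial\chi_i(C)=-\delta_C\chi_i(P)=0$, so every $\chi_i(C)$ is a constant. Nonzero constants would be an anomaly of the boost. Appendix B shows, as part of the same induction, that

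$$
\chi_1=\chi_2=0. \tag{2.12}
$$

Since $\circ$ is symmetric, $\alpha\wedge\alpha=\beta\wedge\beta=0$. It follows that

$$
\mathcal L\Omega=du\wedge\beta+\alpha\wedge dv=d\eta,\qquad \eta(C)=u\circ\beta(C)-\alpha(C)\circ v. \tag{2.13}
$$

#### 2.2.3 The flow

We define the next order by

$$
\partial_\lambda\Phi(C)=\int\Omega(C,P),\qquad \partial_\lambda\mathcal H=\Omega(H_0,P)+\partial\eta(P). \tag{2.14}
$$

This preserves adjoints and the last two conditions in (2.4). For the first condition, we use $d\Omega(C,C',P)=0$, which reads

$$
\delta_C\Omega(C',P)-\delta_{C'}\Omega(C,P)-\Omega(\{C,C'\},P)=\partial\Omega(C,C'). \tag{2.15}
$$

Its integral is precisely the $\lambda$-derivative of that condition, as in [5].

For (2.5), equations (2.9) and (2.14) give

$$
\begin{aligned}
\partial_\lambda\big(\{\Phi(C),K\}-\Phi(SC)\big)=\int\Big[&\kappa\Omega(C,P)-\Omega(SC,P)-\delta_C\eta(P)\\
&+x\big(\delta_C\Omega(H_0,P)-\delta_H\Omega(C,P)\big)\Big].
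\end{aligned}
$$

By (2.15), the second line is $x\,\partial\Omega(C,H_0)$, which integrates by parts to $-\Omega(C,SP)$. By (2.13), the total is then

$$
\int\big[(\mathcal L\Omega)(C,P)-\delta_C\eta(P)\big]=\int\partial\eta(C)=0.
$$

This completes the induction.

Each order requires finitely many products, local commutators and antiderivatives. For $\mathcal H$ these involve only $T$ and $\overline T$. Its support at order $\lambda^n$ is at most an $n$-dependent multiple of the width of $w$.

The four densities $\mathcal H,\mathcal P,\alpha(H_0),\beta(H_0)$ form the stress tensor. Equation (2.6) is its conservation law and (2.14) is the $T\overline T$ flow equation. Both are exact at finite $w$.

### 2.3 Unitary Transformation

We now place these operators on the circle. Let $G$ be the odd periodic function with $G'=\delta-\frac1{2\pi R}$. Following [10, 11], define the Hermitian operator

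$$
X=\frac1{2\pi}\int dx\,dy\;G(x-y)\,\mathcal H(x)\circ\mathcal P(y). \tag{2.16}
$$

Let $Q=\Phi(C)$ and $H=\Phi(H_0)$. Using (2.6) and integrating by parts, we find

$$
i[Q,X]=\frac1{2\pi}\int dx\,dy\;G'(x-y)\big[\alpha(C)(x)\circ\mathcal P(y)-\mathcal H(x)\circ\beta(C)(y)\big].
$$

The delta function in $G'$ produces $\partial_\lambda Q$. The constant produces products of charges, which are given by (2.7) and (2.3). The result is the operator equation

$$
\partial_\lambda Q=i[Q,X]+H\circ\partial_RQ+\frac PR\,\Phi(SC). \tag{2.17}
$$

The fake charges obey the same equation without the commutator. To see this, differentiate $\lambda\tilde H^2+R\tilde H-\lambda P^2=L_0+\bar L_0$, using $\partial_RP=-P/R$. This gives the Burgers equation $\partial_\lambda\tilde H=\tilde H\partial_R\tilde H+P^2/R$, and hence

$$
(\partial_\lambda-\tilde H\partial_R)R_L=-\frac PRR_L,\qquad(\partial_\lambda-\tilde H\partial_R)R_R=\frac PRR_R .
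$$

The chain rule and (2.3) now give

$$
\partial_\lambda\tilde C=\tilde H\,\partial_R\tilde C+\frac PR\,\widetilde{SC}. \tag{2.18}
$$

Define $U$ by

$$
\partial_\lambda U=(-iX+H\circ W)\,U,\qquad W=(\partial_RU)U^{-1},\qquad U|_{\lambda=0}=1. \tag{2.19}
$$

This determines each order of $U$ from the lower ones. If $U$ is unitary through order $\lambda^n$, the generator in (2.19) is anti-Hermitian through that order, so $U$ is unitary at the next. In the same way, $U$ commutes with $L_0-\bar L_0$.

Set $\hat Q=U\tilde CU^{-1}$, and suppose that $\hat Q=Q$ through order $\lambda^n$ for every $C$. To that order, $H$ commutes with $Q$ and with $U(\partial_R\tilde C)U^{-1}=\partial_RQ-[W,Q]$. Therefore

$$
\partial_\lambda\hat Q=i[Q,X]+H\circ[W,Q]+H\circ\big(\partial_RQ-[W,Q]\big)+\frac PR\Phi(SC).
$$

This equals (2.17), so $\hat Q=Q$ at order $\lambda^{n+1}$ as well. Result 1 follows.

### 2.4 First and Second Order

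Set $R=1$ and let $w_n$ be the Fourier modes of $w$. At first order, (2.14) and (2.19) give

$$
H_1=-4\sum_nw_n^2L_n\bar L_n,\qquad U=1-2\lambda\sum_{n\ne0}\frac{w_n^2}nL_n\bar L_n+O(\lambda^2).
$$

These are the expressions of [4], with $w_n^2$ as the regulator.

As a cross-check, not used in the proofs, we can run the next step formally with $w\to\delta$, ignoring reorderings. The first-order densities are

$$
\mathcal H_1=-4T\overline T,\qquad \alpha(H_0)_1=-\frac c3\mathcal P'',\qquad \beta(H_0)_1=-12T\overline T+\frac c3\mathcal H_0''.
$$

They yield

$$
H_2=\int\Big[8T\overline T(T+\overline T)+\frac c3\big(T'^2+\overline T'^2\big)\Big].
$$

This is the second-order Hamiltonian of [4], including its central charge terms, with its free parameter set to zero.

## 3 KdV Charges and Integrability

The KdV charges $I_k=\int q_k$, $k\ge1$, commute with each other and have spin $s_k=2k-1$ [13, 14]. We take $q_k=T^k+\cdots$ to be quasi-primary. Since $I_k\propto R^{-s_k}$, Result 1 gives

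$$
\Phi_\lambda(I_k)=U\Big(\frac R{R_L}\Big)^{2k-1}I_k\,U^{-1},\qquad \Phi_\lambda(\bar I_k)=U\Big(\frac R{R_R}\Big)^{2k-1}\bar I_k\,U^{-1}. \tag{3.1}
$$

These operators are quasi-local and mutually commuting to all orders. Their eigenvalues are those predicted in [5, 6].

We next show that $\Phi_\lambda$ accounts for all quasi-local conserved charges. Put a density in the normal form of appendix A. Its charge is equivalent to the data of its constant term and its integrated kernels

$$
F(x_1,\dots,x_r)=\int ds\,f(x_1-s,\dots,x_r-s).
$$

Indeed, if $F=0$, then $f$ is the total derivative of the compactly supported kernel $\int_{-\infty}^0ds\,f(x_1+s,\dots,x_r+s)$.

The map $\{H_0,\cdot\}$ annihilates kernels of a single chirality. On a mixed kernel it acts, up to sign, as twice the derivative with respect to the displacement of the left-moving points from the right-moving ones. The kernel has compact support in that displacement. This has two consequences.

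1. A charge commutes with $H_0$ if and only if it lies in $\mathfrak c$, up to a constant density.
2. A mixed charge has the form $\{H_0,Y\}$ if and only if its kernels integrate to zero over the relative displacement.

Now suppose that $Q$ commutes with $\Phi_\lambda(H_0)$ modulo $\lambda^n$. Its lowest-order term commutes with $H_0$, so by the first statement it can be removed by subtracting some $\Phi_\lambda(C)$ and a constant. Repeating this gives

$$
Q=\Phi_\lambda(C)+eR+O(\lambda^n),\qquad C\in\mathfrak c[[\lambda]]. \tag{3.2}
$$

This also holds for $n=\infty$, and with $\Phi_\lambda$ replaced by $\Phi_\mu$ for any series $\mu=O(\lambda)$.

## 4 Generalized Deformations

We now take $c>1$ and work in products of Verma modules. A *block* is a joint eigenspace of $L_0$ and $\bar L_0$, and $\langle A\rangle$ denotes the block-diagonal part of an operator $A$. Coefficients of unitary series are assumed to preserve the domain $\mathcal D$ of appendix A. Constant terms $eR$ are carried along unchanged, and we suppress them where they play no role.

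### 4.1 Constraints from Locality

Suppose that $Q=U'\tilde QU'^{-1}$ with $\tilde Q$ block diagonal, and that

$$
Q=\Phi_\mu(C)+\lambda^nZ+O(\lambda^{n+1}).
$$

Let $U_\mu$ be the unitary of Result 1 at coupling $\mu$. Then $V=U_\mu^{-1}U'$ obeys $V\tilde Q=(\tilde C+\lambda^nZ)V+O(\lambda^{n+1})$. Taking the block-diagonal part gives

$$
\langle V\rangle\,\tilde Q\,\langle V\rangle^{-1}=\tilde C+\lambda^n\langle Z\rangle+O(\lambda^{n+1}). \tag{4.1}
$$

When $\tilde C$ is a scalar on each block, the conjugation can be dropped, because $\langle V\rangle=1+O(\lambda)$.

We claim that if $\langle Z\rangle$ is a polynomial in the KdV charges, then

$$
Z=b_0R+\sum_k(b_kI_k+\bar b_k\bar I_k)+\sum_{k,l}g_{kl}O_{kl}+\{H_0,Y\},\qquad O_{kl}=\int(q_k)_w(\bar q_l)_w. \tag{4.2}
$$

The sums are finite, the coefficients are independent of $R$, and $\langle O_{kl}\rangle=I_k\bar I_l/R$.

To prove this, we compare kernels on the circle. Appendix A shows that they are determined by the operator. A polynomial in the KdV charges has constant kernels, involving only the fields $q_k$ and $\bar q_l$.

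The kernels of $\langle Z\rangle$ are those of $Z$, averaged over the relative displacement of left and right points. For large $R$ they vanish whenever two points of the same chirality are far apart. Such a kernel can be a nonzero constant only if it has at most one point of each chirality. The explicit terms in (4.2) account for these kernels. After subtracting them, the chiral kernels vanish and the mixed ones average to zero. Statement 2 of section 3 then proves (4.2).

If $Z$ is Hermitian, the coefficients are real and $Y$ can be taken Hermitian. In a Hamiltonian, the term $\lambda^n\{H_0,Y\}$ is removed by conjugating with $e^{i\lambda^nY}$. The term $\lambda^ng_{11}O_{11}$ is absorbed by the shift $\mu\to\mu-\frac14g_{11}\lambda^n$.

### 4.2 Functions of Energy and Momentum

Suppose that $H'$ has the form (1.5) modulo $\lambda^n$, which is true for $n=1$. Undo the conjugation by $e^{iY}$ and call the remainder $\lambda^nZ$.

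By (4.1), $\langle Z\rangle$ is a function of $L_0$ and $\bar L_0$. Its value on primaries is polynomial in $h$ and $\bar h$ (appendix A), so this function is a polynomial. Hence (4.2) applies, and only $b_0,b_1,\bar b_1,g_{11}$ and $Y$ can appear. Each can be absorbed into the parameters of (1.5), so that form holds modulo $\lambda^{n+1}$. The successive conjugations combine into a single $e^{iY}$ by the Baker–Campbell–Hausdorff formula.

If $\tilde H'=\tilde H$, we start from $\mu=\lambda$ and $a=b=e=0$. Then $\langle Z\rangle=0$ at every step, and only $Y$ changes. This proves Result 2.

### 4.3 Functions of the KdV Charges

Let $Q_k,\bar Q_k$ be a tower as in Result 3. Assume that, after a quasi-local conjugation of the tower, some linear combination $H'$ of its members and a constant equals $\Phi_\mu(H_0)$ modulo $\lambda^n$. For $n=1$ we take $H'=Q_1+\bar Q_1$.

By (4.1), the remainder at order $\lambda^n$ has the form (4.2). We remove its linear terms by subtracting $\lambda^n\big(b_0R+\sum_k (b_kQ_k+\bar b_k\bar Q_k)\big)$ from $H'$. We remove $Y$ and $g_{11}$ as before. This leaves

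$$
H'=\Phi_\mu(H_0)+\lambda^n\sum_{(k,l)\ne(1,1)}g_{kl}O_{kl}+O(\lambda^{n+1}). \tag{4.3}
$$

We must show that the remaining $g_{kl}$ vanish.

The charge $Q_2$ commutes with $H'$. By (3.2), we can write $Q_2=\Phi_\mu(C)+\lambda^nZ'+O(\lambda^{n+1})$ with $C=I_2+O(\lambda)$. Define the undeformed currents $j_k$, of dimension $2k+2$, by $\delta_{I_2}q_k=-\partial j_k$. At order $\lambda^n$, commutativity requires

$$
\{H_0,Z'\}=-\sum g_{kl}\int(\partial j_k)_w(\bar q_l)_w .
$$

The solution is $Z'=\frac12\sum g_{kl}\int(j_k)_w(\bar q_l)_w$, up to chiral charges that we absorb into $C$. Thus

$$
\langle Z'\rangle=\frac1{2R}\sum g_{kl}J_k\bar I_l,\qquad J_k=\int j_k . \tag{4.4}
$$

Consider the block with left level two and right level zero, in the basis $L_{-2}|h\rangle$, $L_{-1}^2|h\rangle$. At $R=1$, the charge $I_2$ equals $2\sum_{m>0}L_{-m}L_m$ plus a function of $L_0$. Its traceless part on this block is

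$$
M=\begin{pmatrix}\frac{c-4}2&12h\\6&-\frac{c-4}2\end{pmatrix}. \tag{4.5}
$$

Write $\operatorname{disc}A=2\operatorname{tr}A^2-(\operatorname{tr}A)^2$ for the discriminant of a $2\times2$ matrix. Then $\operatorname{disc}M=(c-4)^2+288h$, so $M$ is a nonzero nilpotent matrix at

$$
h_*=-\frac{(c-4)^2}{288}.
$$

Any matrix commuting with $M$ has zero discriminant at $h_*$. This includes every polynomial in the KdV charges.

Take the discriminant of (4.1) for $Q_2$. Each order is polynomial in $h$ and $\bar h$, so the identity continues to $h=h_*$. There its left side vanishes, and we obtain

$$
0=\rho(R_L,\lambda)+2\lambda^n\sum_{k,l}g_{kl}\,\tau_k\,R^{-2k-5}\,\bar I_l(\bar h)+O(\lambda^{n+1}). \tag{4.6}
$$

Here $\rho(R,\lambda)=\operatorname{disc}C^L(R)|_{h_*}$, the number $\bar I_l(\bar h)$ is the eigenvalue on the right-moving primary, and

$$
\tau_k(c)=\operatorname{tr}(MJ_k)\big|_{h=h_*,\,R=1}.
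$$

Since $R_L=R+O(\lambda)$, the orders below $\lambda^n$ in (4.6) show successively that $\rho=O(\lambda^n)$. The first term at order $\lambda^n$ is therefore independent of $\bar h$. But $\bar I_l(\bar h)$ has degree exactly $l\ge1$, and different $k$ carry different powers of $R$. Hence

$$
g_{kl}\,\tau_k(c)=0\qquad\text{for all }k,l. \tag{4.7}
$$

Appendix C shows that for $k\ge2$, $\tau_k$ is a polynomial in $c$ of degree exactly $2k$, with rational coefficients. For example,

$$
\tau_2=-\frac{(c+2)^2(c-4)(c-28)}{144}. \tag{4.8}
$$

Let $\Sigma$ be the set of all roots of these polynomials. For $c\notin\Sigma$, equation (4.7) gives $g_{kl}=0$ for $k\ge2$. The same argument with $\bar Q_2$ gives $g_{kl}=0$ for $l\ge2$.

This completes the induction, so $H'=\Phi_\mu(H_0)$ to all orders. Every member of the tower commutes with $H'$, and (3.2) then gives Result 3.

We do not know whether the values in $\Sigma$ are true exceptions or only failures of the level-two test.

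## A Smeared operators

**Normal form.** Filter the left-moving composite fields by their number $m$ of factors of $T$. Leading terms of degree $m$ correspond to symmetric polynomials $s(\xi_1,\dots,\xi_m)$, where $\xi_i$ differentiates the $i$th factor. The derivative $\partial$ multiplies $s$ by $\xi=\sum_i\xi_i$.

For each $m\ge1$, choose a homogeneous basis of the symmetric polynomials that depend only on the differences $\xi_i-\xi_j$. Lift it to Hermitian fields, lifting $s=1$ to $q_m$. These basis fields, their derivatives and the identity form a basis of all left-moving fields. We do the same for right movers.

Integration by parts and the commutation relations put any density in the form (2.1), with basis fields only, and with kernels symmetric under simultaneous permutations of fields and points. This is the Poincaré–Birkhoff–Witt form, and we take it as the definition of $\mathcal A$. Its product formulas involve only permutations, derivatives, restriction to diagonals and integration of kernels. They therefore extend by continuity from product kernels to all smooth kernels.

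**The circle.** In a unitary positive-energy representation, the modes $L_n$ are bounded polynomially in $n$ and in the energy [16]. Such bounds pass to derivatives and normal-ordered products [17]. The Fourier coefficients of a smooth kernel decay faster than any power. Hence every operator (2.1) preserves the common domain $\mathcal D$ of all powers of $H_0$, and depends smoothly on $R$ there. The same holds for the coefficients of $X$ and $U$.

The commutation relations on the circle are the periodic versions of those on the line. Products and brackets are therefore respected once $R$ is large compared with the supports.

**Kernels are determined by the operator.** Let $c>1$, and let $A$ be an operator in normal form with smooth kernels on the circle. We show that if $A$ vanishes on all products of Verma modules with $h,\bar h>0$, then its kernels vanish. In particular, a charge that vanishes on large circles is zero.

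Let $m$ be the largest total number of factors of $T$ and $\overline T$ in $A$. A polynomial of degree at most $m$ in the modes has an ordered expansion $\sum L_{-\nu'}\,p_{\nu'\nu}(L_0)\,L_\nu$ over partitions $\nu,\nu'$, where we suppress the barred modes. The Gram matrices of these Verma modules are invertible. By induction on $|\nu|$, each $p_{\nu'\nu}$, evaluated on a primary, is therefore a fixed finite combination of matrix elements.

The matrix elements of $A$ are limits of those of such polynomials, obtained by truncating the mode sums. So $A$ has a unique ordered expansion of degree at most $m$. In particular, its entries in the standard descendant basis are polynomials in $h$ and $\bar h$.

Reordering lowers the degree. The degree-$m$ coefficients are thus those of the classical functional obtained by replacing $(T,\overline T)$ with a commuting two-component field $t(x)$. If $A=0$, this functional vanishes on trigonometric polynomials, and hence on all smooth $t$.

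Among its terms, take those with the largest number $r$ of points. Put $t=t_1+\dots+t_r$, with the $t_i$ supported in disjoint intervals. By inclusion and exclusion, isolate the part that involves every $t_i$. Terms with fewer points drop out, leaving

$$
\sum\int d^rx\,f_{\mathcal O_1\cdots\mathcal O_r}(x)\prod_i\mathcal O_i[t_i](x_i)=0 .
$$

We can now treat one variable at a time. It suffices to show that if $\sum_{\mathcal O}\int f_{\mathcal O}\,\mathcal O[t]=0$ for all $t$ supported in an interval, then each $f_{\mathcal O}$ vanishes there.

Separate chiralities and degrees, polarize in $t$, and integrate by parts off the first argument. Taking the other arguments to be locally exponential gives

$$
\sum_{\mathcal O}s_{\mathcal O}(-\partial_x-\xi_2-\dots-\xi_p,\,\xi_2,\dots,\xi_p)\,f_{\mathcal O}=0
$$

in degree $p$. The $s_{\mathcal O}$ are part of a $\mathbb C[\xi]$-basis of $\mathbb C[\xi_1,\dots,\xi_p]$, where $\xi$ now acts as $-\partial_x$. So each $f_{\mathcal O}$ vanishes.

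The selected kernels thus vanish at distinct points, and by continuity everywhere. Descending in $r$ and $m$ completes the proof.

## B Absence of a boost anomaly

To prove (2.12), we need an expectation value that is invariant under the deformed charges. The undeformed vacuum is not invariant. We obtain a suitable functional by reversing the vacuum of one chirality, a device familiar from chiral strings [18].

The modes $-\bar L_{-n}$ obey the Virasoro algebra with central charge $-c$. Thus $-\overline T$ has the commutation relations of a left-moving stress tensor with that central charge. Let $\mathcal A'\subset\mathcal A$ consist of the densities built from arbitrary left-moving fields and from $\overline T$, with no right-moving composites.

The vacuum correlators of the chiral algebra $\mathrm{Vir}_c\otimes\mathrm{Vir}_{-c}$ are rational functions. Their boundary values define a translation-invariant linear functional $\omega$ on $\mathcal A'$, with $\omega(1)=1$. We do not need it to be positive.

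For $a,b\in\mathcal A'$, the functions $\omega(a(x)b)$ and $\omega(b\,a(x))$ are smooth and extend holomorphically to opposite half-planes. Every nonidentity field has dimension at least two. The operator product expansion therefore shows that both functions equal $\omega(a)\omega(b)+O(x^{-4})$ at infinity. Subtracting the constant and closing the contours, we find

$$
\int dx\,\omega([a(x),b])=\int dx\,x\,\omega([a(x),b])=0. \tag{B.1}
$$

We add the following hypothesis to the induction of section 2.2. The density $\mathcal H$ involves only $T$ and $\overline T$. For $C\in\mathfrak c_L+\mathbb C\bar I_1$, the charge $\Phi(C)$ has a density in $\mathcal A'$ annihilated by $\omega$. The mirror statement, with left and right exchanged, holds as well. All of this is true at $\lambda=0$.

Since $\partial$ acts on each kernel separately, antiderivatives do not leave $\mathcal A'$. So $u$, $v$, and the currents $\alpha(C),\beta(C)$ of such $C$ lie in $\mathcal A'$. By (B.1), $\omega$ annihilates the images of $\delta_C$, $\kappa$ and $D$. By (2.7), it then annihilates $\alpha(C)$ and $\beta(C)$.

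Applying $\omega$ to the constants (2.11) now gives $\chi_i(C)=0$. The mirror functional does the same for $C\in\mathfrak c_R$. This proves (2.12).

It remains to carry the hypothesis to the next order. The flow (2.14) preserves the conditions on field content. For the expectation value we use Zamolodchikov's argument [1]. Set

$$
\varphi(x)=\omega\big(\alpha(C)(x)\circ\mathcal P-\mathcal H(x)\circ\beta(C)\big).
$$

Translation invariance, (2.6) and (B.1) give

$$
\varphi'(x)=-\omega\big(\delta_C(\mathcal H(x)\circ\mathcal P)\big)=0 .
$$

As $x\to\infty$, $\varphi$ factorizes into one-point functions, which vanish. Hence $\omega(\Omega(C,P))=\varphi(0)=0$, as required.

## C The level-two obstruction

We use two published facts about the KdV densities. First, modulo derivatives, and with $z=-ix$,

$$
q_2=(TT),\qquad q_3=(T(TT))-\frac{c+2}{12}(\partial_zT\,\partial_zT)
$$

[13]. Second, $I_k$ has a density with leading term $T^k$ in which each term with $m$ factors has a coefficient in $\mathbb Q[c]$ of degree at most $k-m$ [15, Theorem 5.3]. We set $R=1$.

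**Reduction to $k=2$.** Let $a_{(p)}b$ be the coefficient of the pole of order $p+1$ in the operator product. Let $\mathsf L_n$ denote the Virasoro generators acting on fields. The current $j$ of $q_k$ under the flow of $I_l$ obeys $q_{l(0)}q_k=\mathsf L_{-1}j$.

Apply $\mathsf L_1$. Since the densities are quasi-primary, the left side becomes $2s_l\,q_{l(1)}q_k$. The right side becomes $2(s_k+s_l)j$ modulo derivatives. This gives the known formula (see e.g. [19])

$$
J_{k|l}\equiv\int j=\frac{s_l}{s_k+s_l}\int q_{l(1)}q_k .
$$

The last integral is symmetric in $k$ and $l$. Therefore $J_k=J_{k|2}=\frac3{s_k}J_{2|k}$.

Commutativity of the flows of $I_2$ and $I_k$, acting on $q_2$, gives $[I_2,J_{2|k}]=[I_k,J_{2|2}]$. At level two, $I_k$ commutes with $M$, so it equals $\gamma_kM$ plus a scalar, where $\gamma_k=\frac16(I_k)_{21}$. It follows that $J_{2|k}-\gamma_kJ_{2|2}$ commutes with $M$. Its trace against $M$ thus vanishes at $h_*$, and

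$$
\tau_k=\frac3{2k-1}\,\gamma_k(h_*)\,\tau_2. \tag{C.1}
$$

**The case $k=2$.** For $q=\mathsf L_{-2}^2|0\rangle$ we have $q_{(1)}=\mathsf L_{-1}^2+2\sum_{m\ge0}\mathsf L_{-2-m}\mathsf L_m$. Modulo derivatives,

$$
q_{(1)}q=\big(8\mathsf L_{-2}^3+6\mathsf L_{-3}^2+2(c+8)\mathsf L_{-4}\mathsf L_{-2}\big)|0\rangle=\big(8\mathsf L_{-2}^3-(c+2)\mathsf L_{-3}^2\big)|0\rangle .
$$

This agrees with the current given in [5]. In terms of modes,

$$
J_{2|2}=4I_3+\frac{c+2}3\sum_{m>0}m^2L_{-m}L_m+(\text{function of }L_0).
$$

At $h_*$, both $I_3$ and $L_{-1}L_1+L_{-2}L_2$ have zero trace against $M$. At level two,

$$
L_{-2}L_2=\begin{pmatrix}4h+\frac c2&6h\\0&0\end{pmatrix}.
$$

Therefore

$$
\tau_2=(c+2)\operatorname{tr}(ML_{-2}L_2)=(c+2)\Big[2(c+14)h_*+\frac{c(c-4)}4\Big],
$$

which is (4.8).

**The factor $\gamma_k$.** Assign degree one to $c$ and to each mode. Commutators lower this degree, so the ordered expansion of $I_k$ has degree at most $k$.

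Three types of term take $L_{-2}|h\rangle$ to $L_{-1}^2|h\rangle$:

| Term | Factor | Maximal degree of $p$ |
|---|---|---|
| $L_{-1}\,p\,L_1$ | $3$ | $k-2$ |
| $L_{-1}^2\,p\,L_2$ | $4h+c/2$ | $k-3$ |
| $L_{-1}^2\,p\,L_1^2$ | $6h$ | $k-4$ |

Here $p$ is a polynomial in $L_0$ and $c$ with rational coefficients. Thus $\gamma_k\in\mathbb Q[h,c]$ has total degree at most $k-2$.

The coefficient of $h^{k-2}$ comes only from the leading term $\int T^k$, through the first two rows. It equals

$$
\frac16\Big[3k(k-1)+4\cdot\frac{k(k-1)(k-2)}2\Big]=\frac{k(k-1)(2k-1)}6\ne0.
$$

Since $h_*$ is quadratic in $c$, this monomial alone supplies the power $c^{2k-4}$ in $\gamma_k(h_*)$. By (C.1) and (4.8), $\tau_k$ has degree exactly $2k$ for every $k\ge2$.
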